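\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{lettercorollary}{Corollary}
\renewcommand{\thelettercorollary}{\Alph{lettercorollary}}
\numberwithin{equation}{section}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ord}{\mathop{\mathrm{ord}}}
\newcommand{\Ein}{\mathrm{Ein}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\mathrm{Re}}

\begin{document}

\title[Euler product asymptotics: converse and uniformity]{Euler product asymptotics for elliptic curves:\\ the converse and the range of uniformity}
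\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an elliptic curve $E/\mathbb Q$ of analytic rank $r$, Sheth deduced from the Riemann Hypothesis for $L(E,s)$ that $\prod_{p\le x}N_p/p\sim C(\log x)^r$ outside a set of finite logarithmic measure. We extend this asymptotic to a shrinking interval at $s=1$ and to the whole critical line, and we prove that the extension is equivalent to the Riemann Hypothesis. On the interval, a single sequence of values of $x$ suffices for the converse. The main tool is an unconditional determination of the order of growth of the partial Euler products in the critical strip. We also find the range of uniformity, under the relevant Riemann Hypotheses. The partial Euler product approximates $L(E,1+it)$ for almost all $|t|\le T$ up to $T=x^{o(1)}$, and for no fixed power $T=x^c\le x$. For half of the quadratic twists $E_d$, the original Birch and Swinnerton-Dyer asymptotic sets in as soon as $\log x/\log|d|\to\infty$, and no earlier.
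\end{abstract}

\maketitle

\section{Introduction}

Fix an elliptic curve $E/\mathbb Q$ of conductor $N_E$ and Mordell--Weil rank $\rk(E)$. Write $N_p$ for the number of non-singular points on the reduction of a minimal model at $p$. With $\gamma_0$ denoting Euler's constant, put
\[
r=\ord_{s=1}L(E,s),\qquad C_E=\frac{\sqrt2\,e^{r\gamma_0}\,r!}{L^{(r)}(E,1)} .
\]
The prediction $r=\rk(E)$ grew out of the following one.

\begin{conjecture}[Birch and Swinnerton-Dyer \cite{BSD}]\label{OBSD}
There is a constant $C>0$ with $\prod_{p\le x}N_p/p\sim C(\log x)^{\rk(E)}$ as $x\to\infty$.
\end{conjecture}

By a theorem of Goldfeld \cite{Gol}, Conjecture \ref{OBSD} forces $r=\rk(E)$, $C=C_E$ and the Riemann Hypothesis for $L(E,s)$. Sheth obtained a result in the other direction. Here the logarithmic measure of a set $S$ is $\int_S dx/x$.

\begin{theorem}[Sheth {\cite[Theorem B]{She1}}]\label{sheth}
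If $L(E,s)$ satisfies the Riemann Hypothesis, then $\prod_{p\le x}N_p/p\sim C_E(\log x)^r$ as $x\to\infty$ outside a set of finite logarithmic measure.
\end{theorem}

This raises two questions. What does the Euler product do if the Riemann Hypothesis is false, and can an asymptotic with an exceptional set detect this? And how large must $x$ be when the point $s=1$, or the curve, is allowed to vary?

\subsection{Main results of the paper}
Let $\alpha_p,\beta_p$ be the Frobenius eigenvalues at $p$, with $\alpha_p=p-N_p$ and $\beta_p=0$ if $p\mid N_E$. For $s=\sigma+it$ with $\sigma>\frac12$, set
\[
P_x(s)=\prod_{p\le x}(1-\alpha_pp^{-s})^{-1}(1-\beta_pp^{-s})^{-1},\qquad\text{so that}\qquad P_x(1)^{-1}=\prod_{p\le x}\frac{N_p}{p}.
\]
We define $\log P_x(s)$ by summing the principal logarithms of the factors. Let $\Theta\in[1,\frac32]$ be the supremum of the real parts of the zeros of $L(E,s)$. The Riemann Hypothesis says that $\Theta=1$. Our first theorem needs no hypothesis, and its substance is part (iii).

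\begin{lettertheorem}[Section \ref{sec3}]\label{A}
There is a set $Z\subset\mathbb C$ of Hausdorff dimension zero such that the following hold as $x\to\infty$ with $s$ fixed.
\begin{enumerate}[\upshape(i)]
\item If $\sigma>\Theta$, then $P_x(s)\to L(E,s)$.
\item If $\frac12<\sigma<2-\Theta$, then $\log P_x(s)\sim -x^{2-2s}/(4(1-s)\log x)$.
\item If $2-\Theta<\sigma<\Theta$ and $s\notin Z$, then
\[
|\log P_x(s)|=x^{\Theta-\sigma+o(1)}
\]
outside a set of finite logarithmic measure depending on $s$. When $\sigma=1$, the same is true of $\bigl|\log|P_x(s)|\bigr|$.
\end{enumerate}
\end{lettertheorem}

Theorem \ref{growth} is a version of (iii) valid for every large $x$. With it we strengthen Theorem \ref{sheth} to an equivalence. Put
\[
\Ein(z)=\int_0^z\frac{1-e^{-w}}{w}\,dw,\qquad \Phi_r(z)=\exp\Bigl(\bigl(\tfrac12-r\bigr)\Ein(z)-\tfrac12\Ein(2z)\Bigr).
\]

\begin{lettertheorem}[Section \ref{sec4}]\label{B}
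The following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $L(E,s)$ satisfies the Riemann Hypothesis.
\item There is a set $S$ of finite logarithmic measure such that, as $x\to\infty$ outside $S$,
\[
P_x\Bigl(1+\frac z{\log x}\Bigr)^{-1}\sim C_E(\log x)^r\,\Phi_r(z)\quad\text{uniformly for }0\le z\le1,
\]
and $P_x(1+it)\to L(E,1+it)$ for every real $t\ne0$.
\item For some $A>0$ and some sequence $x_n\to\infty$, we have $|\log P_{x_n}(s)|\le x_n^{o(1)}$ uniformly for $1\le s\le 1+(\log x_n)^{-A}$.
\item For some sequence $x_n\to\infty$, the functions $P_{x_n}$ are uniformly bounded on some segment of the line $\sigma=1$ of positive length.
\item There is a set of real $t$ of positive Hausdorff dimension for each of which $|P_x(1+it)|$ has a finite non-zero limit as $x\to\infty$ in some set of infinite logarithmic measure.
\end{enumerate}
\end{lettertheorem}

Theorem \ref{sheth} is the case $z=0$ of (a)$\Rightarrow$(b). We also obtain a form of Conjecture \ref{OBSD} that has exactly the strength of the two conjectures which Goldfeld deduced from it.

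\begin{lettercorollary}[Section \ref{sec4}]\label{corA}
The Riemann Hypothesis for $L(E,s)$ and the equality $r=\rk(E)$ both hold if and only if there is a sequence $x_n\to\infty$ such that
\[
P_{x_n}(s)^{-1}\asymp(\log x_n)^{\rk(E)}\quad\text{uniformly for }1\le s\le1+\frac1{\log x_n}.
\]
\end{lettercorollary}

The idea behind these results is as follows. By the explicit formula, the derivative of $\log P_x$ is governed by the meromorphic function $\sum_\rho x^\rho/(\rho-s)$. After its poles are cleared, this function is at most $x^{\Theta+o(1)}$ on a disc of radius $\sqrt{\log x}$. If it were smaller by a power of $x$ on a disc of radius $1/\log x$, the three circles theorem would carry a third of that saving to every fixed zero $\rho$. This is impossible, because the residue at $\rho$ is a multiple of $x^\rho$. An interpolation argument passes from discs to points, and a Wronskian passes from $\log P_x$ to $\log|P_x|$.

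We turn to uniformity. Let $\delta_E(x,T,\eps)$ be the proportion of $t\in[-T,T]$ for which
\[
\Bigl|\frac{P_x(1+it)}{L(E,1+it)}-1\Bigr|>\eps .
\]

\begin{lettertheorem}[Theorem \ref{height}]\label{C}
Assume the Riemann Hypothesis for $L(E,s)$. There are a constant $T_0$ and a set $S$ of finite logarithmic measure such that, for each fixed $0<\eps\le\frac12$ and all large $x\notin S$,
\[
\delta_E(x,T,\eps)\asymp\frac{\log T}{\log x}\qquad\text{uniformly for }T_0\le T\le x.
\]
\end{lettertheorem}

The upper bound is proved uniformly in $E$, with $\log(N_ET)$ in place of $\log T$. At the central point we treat the quadratic twists $E_d$, where $d$ runs over the set $\mathcal F(D)$ of squarefree integers with $|d|\le D$ and $(d,N_E)=1$.

\begin{definition}
A curve $E$ is $\eps$-regular beyond $X_0$ if, for every $X\ge X_0$,
\[
e^{-\eps}\le \frac{1}{C_E(\log x)^{\rk(E)}}\prod_{p\le x}\frac{N_p}p\le e^{\eps}
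\]
for all $x\in[X,X^2]$ outside a set of logarithmic measure at most $\eps\log X$.
\end{definition}

\begin{lettertheorem}[Section \ref{sec5}]\label{D}
Assume the Riemann Hypothesis for $\zeta(s)$ and for the $L$-functions of elliptic curves over $\mathbb Q$. Let $\pi(\eps,A,D)$ be the proportion of $d\in\mathcal F(D)$ such that $E_d$ is $\eps$-regular beyond $D^A$.
\begin{enumerate}[\upshape(i)]
\item For every $\eps>0$ there is $A$ such that $\pi(\eps,A,D)\ge\frac12-\eps$ for all large $D$.
\item For all $A,\eta>0$ there is $\eps>0$ such that $\pi(\eps,A,D)\le\eta$ for all large $D$.
\end{enumerate}
\end{lettertheorem}

The exponent in Theorem \ref{D} is the Mordell--Weil rank. We do not assume that it equals the analytic rank.

\subsection{Comparison with other work}
Theorem \ref{sheth} was extended to automorphic $L$-functions in \cite{She2}, and the present state of Conjecture \ref{OBSD} is described by Bucur, Kedlaya and Sheth \cite{BKS}. Our proof of (a)$\Rightarrow$(b) follows Sheth in using Gallagher's mean square method \cite{Gal80}. Conrad \cite{Con} related convergence at different points of the critical line. Kimura, Koyama and Kurokawa \cite{KKK} studied the scaling of partial Euler products near a zero numerically.

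The main new point in Theorem \ref{B} is the converse. The converse theorems of Goldfeld, Conrad and Kuo--Murty \cite{KM} assume an asymptotic for all large $x$ and take its Mellin transform, which allows no exceptional set. Gonek's partial converse \cite{Gon} assumes an approximation at all large heights. Oscillation theorems in the tradition of Tur\'an (see Pintz \cite{Pin}) give lower bounds for a maximum or a mean over $x$, whereas ours hold for each $x$. Our use of the three circles theorem is modelled on Ostrowski's work on overconvergence \cite[Chapter VII]{Tit}, and the interpolation step is familiar from transcendence theory.

Proposition \ref{hybrid} is a form of \cite[Theorem A]{She1} and an unsmoothed analogue of the Euler--Hadamard product of Gonek, Hughes and Keating \cite{GHK}. The proportion $\frac12$ in Theorem \ref{D} comes from the density of low-lying zeros \cite{HB,FPS}. The idea of using that density to exclude zeros near the centre, and not only at it, is taken from Radziwi\l\l\ and Soundararajan \cite{RS}.

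Three natural statements are not proved here. We do not remove the set $S$; by \cite{Con,KM}, this would require saving more than a logarithm in the prime number theorem for $E$ under the Riemann Hypothesis. We do not show that $1\notin Z$, so we do not obtain the converse of Theorem \ref{sheth} from the point $s=1$ alone. Finally, we do not prove Theorem \ref{D}(i) for almost all twists.

\subsection*{Notational conventions}
Throughout, $x\ge4$ and $u=\log x$. The closed disc with centre $s_0$ and radius $R$ is $B(s_0,R)$. Sums over $\gamma$ run over the ordinates of the non-trivial zeros with multiplicity, and sums over zeros are taken in order of increasing $|\gamma|$. Implied constants may depend on $E$ unless they are called absolute.

\section{Partial Euler products and the explicit formula}

Put $b_n=(\alpha_p^k+\beta_p^k)\log p$ if $n=p^k$, and $b_n=0$ otherwise. We use the standard estimates \cite[Chapter 5]{IK}
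\begin{gather}
\#\{\gamma:|\gamma-t|\le1\}\ll\log(N_E(|t|+2)),\qquad \#\{\gamma:0<\gamma\le T\}\sim\tfrac1\pi T\log T,\label{count}\\
\sum_{n\le y}b_n\ll y^\Theta\log^2y,\label{psi}
\end{gather}
the first with an absolute constant. We also use the prime number theorem for the Rankin--Selberg square \cite{LWY}, in the form
\begin{equation}\label{pnt}
\sum_{p\le y}\frac{\alpha_p^2+\beta_p^2}{p}\log p\sim-y .
\end{equation}
Define
\[
D_x(s)=\sideset{}{'}\sum_{2\le n\le x}\frac{b_n}{n^s\log n},\qquad U_x(s)=\sum_{\sqrt x<p\le x}\frac{\alpha_p^2+\beta_p^2}{2p^{2s}},
\]
where the dash means that a term $n=x$ is halved.

\begin{lemma}\label{basic}
The following estimates hold.
\begin{enumerate}[\upshape(i)]
\item $D_x(s)\ll(1+|t|)x^{\Theta-\sigma}u^2$ for $\frac12\le\sigma\le\Theta$.
\item $\log P_x(s)-D_x(s)\ll_{\sigma_0}(1+x^{2-2\sigma})u$ for $\sigma\ge\sigma_0>\frac12$.
\item $\log P_x(s)=D_x(s)+U_x(s)+O(x^{-1/6})$ and $U_x(s)\ll1$ for $\sigma\ge1$, with absolute constants.
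\item $U_x(s)=-\frac12\int_1^2x^{(1-s)v}\,dv/v+o(1)$, uniformly for bounded $s$ with $\sigma\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (iv) follow from \eqref{psi} and \eqref{pnt} by partial summation. Up to a term $O(x^{1/2-\sigma})$, the difference $\log P_x-D_x$ is the sum of $(\alpha_p^k+\beta_p^k)/(kp^{ks})$ over $p\le x<p^k$. This is $\ll\sum_{p\le x}p^{1-2\sigma}$, which gives (ii). The terms with $k=2$ make up $U_x$. There are $O(y^{1/3})$ powers $p^k\le y$ with $k\ge3$, so for $\sigma\ge1$ the other terms contribute $O(x^{-1/6})$. Finally, $|U_x(s)|\le\sum_{\sqrt x<p\le x}1/p\ll1$ for $\sigma\ge1$.
\end{proof}

Letting the truncation height tend to infinity in the unconditional explicit formula \cite[Theorem 2.3]{She1}, we get the identity of meromorphic functions
\begin{equation}\label{explicit}
D_x'(s)=\frac{L'}{L}(E,s)+x^{-s}G_x(s),\qquad G_x(s)=\sum_\rho\frac{x^\rho}{\rho-s}.
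\end{equation}
Here $\rho$ runs with multiplicity over all zeros, including $0,-1,-2,\dots$. The series converges only conditionally, but the series
\begin{equation}\label{diff}
G_x(w)-G_x(s)=(w-s)\sum_\rho\frac{x^\rho}{(\rho-w)(\rho-s)}
\end{equation}
converges absolutely.

For $\Re\, w\ge0$ and $w\neq0$, let $J(w)=\int_0^\infty e^{-w-v}(w+v)^{-1}dv$ be the exponential integral. Integration by parts and the classical expansion at $0$ give
\begin{equation}\label{J}
\Bigl|J(w)-\frac{e^{-w}}w\Bigr|\le\frac1{|w|^2},\qquad J(w)=-\gamma_0-\log w+\Ein(w).
\end{equation}

\begin{proposition}\label{hybrid}
Assume the Riemann Hypothesis for $L(E,s)$. If $\sigma\ge1$ and $L(E,s)\ne0$, then
\[
\log P_x(s)=\log L(E,s)+\sum_\gamma J\bigl((s-1-i\gamma)u\bigr)+U_x(s)+O(x^{-1/6})
\]
with an absolute constant, where $\log L(E,s)$ is continued horizontally from $+\infty$.
\end{proposition}

\begin{proof}
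Integrate \eqref{explicit} along the horizontal ray from $s$ to $+\infty$. On this ray $|\rho-w|\ge|\rho-s|$, so \eqref{diff} justifies termwise integration. We obtain $D_x(s)=\log L(E,s)+\sum_\rho J((s-\rho)u)$. The trivial zeros contribute $O(1/x)$. Now apply Lemma \ref{basic}(iii).
\end{proof}

\section{Growth of partial Euler products in the critical strip}\label{sec3}

No hypothesis is made in this section. The variable $x$ tends to infinity, possibly along a sequence. We begin with two lemmas on holomorphic functions $h$ that depend on $x$.

\begin{lemma}\label{circles}
Suppose that $h$ is holomorphic with $|h|\le x^{o(1)}$ on $B(0,\sqrt u)$. Suppose also that $|h|\le x^{-\eta+o(1)}$ on $B(s_0,1/u)$, where $\eta>0$ is fixed and $s_0=s_0(x)$ is bounded. Then $|h|\le x^{-\eta/3+o(1)}$ on every fixed compact set.
\end{lemma}

\begin{proof}
Fix $R$ so that $B(s_0,R)$ contains the compact set. Apply Hadamard's theorem to the circles about $s_0$ of radii $1/u$, $R$ and $\frac12\sqrt u$. The inner circle has weight
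\[
\frac{\log(\sqrt u/2R)}{\log(u^{3/2}/2)}=\frac13+o(1).\qedhere
\]
\end{proof}

\begin{definition}
We say that $h$ is stable on a compact set $K$ if it is holomorphic with $|h|\le x^{o(1)}$ on the closed $u^{-1/2}$-neighbourhood of $K$, and
\[
\max_{B(s_0,3/u)}|h|\ge x^{-o(1)}\quad\text{uniformly for }s_0\in K.
\]
\end{definition}

\begin{lemma}\label{cover}
Let $h$ be stable on $K$, and fix $\eps>0$ and $A\ge1$. For all large $x$, the set $\{s\in K:|h(s)|\le x^{-\eps}\}$ can be covered by $O(u^3)$ discs of radius $u^{-A}$.
\end{lemma}

\begin{proof}
Take a maximal $u^{-A}$-separated subset of this set, and let $k=\lfloor\eps u/(2A\log u)\rfloor$. The set $K$ is covered by $O(u^2)$ discs $B(s_0,1/u)$ with $s_0\in K$. It therefore suffices to show that no such disc contains $k$ points $s_1,\dots,s_k$ of our subset.

Suppose that one does. For $s\in B(s_0,3/u)$, Hermite's interpolation formula reads
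\[
h(s)=\sum_{j=1}^kh(s_j)\prod_{l\ne j}\frac{s-s_l}{s_j-s_l}+\frac1{2\pi i}\oint_{|w-s_0|=u^{-1/2}}\frac{h(w)}{w-s}\prod_{j=1}^k\frac{s-s_j}{w-s_j}\,dw .
\]
Since $|s-s_j|\le4/u$ and $|w-s_j|\ge\frac12u^{-1/2}$, we get
\[
|h(s)|\le kx^{-\eps}u^{Ak}+x^{o(1)}(8u^{-1/2})^k\le x^{-\eps/(4A)+o(1)} .
\]
This contradicts stability.
\end{proof}

Next we clear the poles of $G_x$. Let $\Omega$ be the set of $\omega\in B(1,4\sqrt u)$ such that $\omega$ or $2-\omega$ is a zero of $L(E,s)$. Put
\[
Q(s)=\prod_{\omega\in\Omega}(s-\omega),\qquad g(s)=x^{-\Theta}Q(s)G_x(s).
\]
Then $Q(2-s)=\pm Q(s)$. By \eqref{count}, $Q$ has $O(\sqrt u\log u)$ factors, and each is at most $7\sqrt u$ in modulus on $B(0,2\sqrt u)$. Hence any product of some of these factors is at most $x^{o(1)}$ on that disc. In particular, $|Q\cdot L'/L|\le x^{o(1)}$ on fixed compact sets.

\begin{proposition}\label{g}
The function $g$ is holomorphic with $|g|\le x^{o(1)}$ on $B(0,2\sqrt u)$. Moreover,
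\[
\max_{B(s_0,1/u)}|g|\ge x^{-o(1)}
\]
uniformly for bounded $s_0$. In particular, $g$ is stable on every compact set.
\end{proposition}

\begin{proof}
The poles of $G_x$ are simple, so $g$ is holomorphic on the disc. By \eqref{psi} we have $D_x'(-\frac12)\ll x^{\Theta+1/2}u^2$, so \eqref{explicit} gives $G_x(-\frac12)\ll x^\Theta u^2$. By \eqref{diff},
\[
|g(s)|\ll u^2|Q(s)|+|s+\tfrac12|\sum_\rho\frac{|Q(s)|}{|\rho-s|\,|\rho+\frac12|}.
\]
Let $|s|\le2\sqrt u$. For the $O(\sqrt u\log u)$ terms with $\rho\in\Omega$, the factor $\rho-s$ cancels against $Q$. For the other terms, $|\rho-s|\ge|\rho|/3$, and $\sum_{\rho\neq0}|\rho|^{-2}$ converges. This proves the upper bound.

If the lower bound fails, then for some $\eta>0$ we have $|g|\le x^{-\eta}$ on discs $B(s_0,1/u)$ along a sequence of $x$. Let $\rho_0$ be any fixed zero, of multiplicity $m$. Lemma \ref{circles} gives $|g(\rho_0)|\le x^{-\eta/3+o(1)}$. On the other hand,
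\[
|g(\rho_0)|=m\,x^{\Re\rho_0-\Theta}\prod_{\omega\in\Omega\setminus\{\rho_0\}}|\rho_0-\omega|\gg_{\rho_0}x^{\Re\rho_0-\Theta},
\]
since all factors of the product outside a fixed finite set are at least $1$. Thus every zero has $\Re\,\rho_0\le\Theta-\eta/3$, contrary to the definition of $\Theta$.
\end{proof}

\begin{theorem}\label{growth}
Suppose that $\Theta>1$. Let $K$ be a compact subset of the strip $2-\Theta<\sigma<\Theta$, and fix $\eps>0$ and $A\ge1$. For every large $x$, all $s\in K$ outside a union of $O(u^3)$ discs of radius $u^{-A}$ satisfy
\[
x^{\Theta-\sigma-\eps}\le|\log P_x(s)|\le x^{\Theta-\sigma+\eps}.
\]
At those of these points with $\sigma=1$, the same bounds hold for $\bigl|\log|P_x(s)|\bigr|$.
\end{theorem}

\begin{proof}
Put
\[
h_1(s)=x^{s-\Theta}\log P_x(s),\qquad h_2(s)=x^{1-\Theta}\bigl(\log P_x(s)+\log P_x(2-s)\bigr).
\]
On the line $\sigma=1$ we have $h_2=2x^{1-\Theta}\log|P_x|$. By Lemma \ref{cover}, it suffices to show that $h_1$ is stable on $K$ and that $h_2$ is stable on $K\cap\{\sigma=1\}$. The required upper bounds follow from Lemma \ref{basic}(i) and (ii). By (ii), there is also $\kappa\in(0,\Theta-1)$ such that, on a fixed neighbourhood of $K$ and of $2-K$,
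\begin{equation}\label{kappa}
|x^{s-\Theta}|+\bigl|x^{s-\Theta}(\log P_x(s)-D_x(s))\bigr|\ll x^{-\kappa}.
\end{equation}

Suppose that $|h_1|\le x^{-\eta}$ on $B(s_0,3/u)$ along a sequence of $x$, where $s_0\in K$ and $0<\eta\le\kappa$. On this disc $|x^s|$ varies by a bounded factor. Hence \eqref{kappa} and Cauchy's inequality give $|x^{s-\Theta}D_x'(s)|\le x^{-\eta+o(1)}$ on $B(s_0,2/u)$. By \eqref{explicit},
\[
g(s)=x^{s-\Theta}Q(s)\Bigl(D_x'(s)-\frac{L'}L(E,s)\Bigr)
\]
is then at most $x^{-\eta+o(1)}$ there. This contradicts Proposition \ref{g}, so $h_1$ is stable.

Now suppose that $|h_2|\le x^{-\eta}$ on $B(s_0,3/u)$ along a sequence of $x$, where $s_0\in K$, $\Re\,s_0=1$ and $0<\eta\le\kappa$. As before, $x^{1-\Theta}|D_x'(s)-D_x'(2-s)|\le x^{-\eta+o(1)}$ on $B(s_0,2/u)$. Put
\[
g_*(s)=g(2-s),\qquad F_1=x^{1-s}g,\qquad F_2=x^{s-1}g_* .
\]
Multiply by $Q$, and use \eqref{explicit} together with $Q(2-s)=\pm Q(s)$. For one choice of sign, we find that $V=F_1\pm F_2$ is at most $x^{-\eta+o(1)}$ on $B(s_0,2/u)$. Consider the Wronskian
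\[
W=F_1'F_2-F_1F_2'=V'F_2-VF_2'=g'g_*-gg_*'-2u\,gg_* .
\]
The middle expression shows that $|W|\le x^{-\eta+o(1)}$ on $B(s_0,1/u)$. The last one shows that $|W|\le x^{o(1)}$ on $B(0,\sqrt u)$. By Lemma \ref{circles}, $|W|\le x^{-\eta/3+o(1)}$ on the rectangle $0\le\sigma\le2$, $|t|\le1$.

Apply Lemma \ref{cover} to $g$ on this rectangle, with discs of radius $u^{-4}$. The radii sum to $o(1)$, so there is $\tau\in[0,1]$ such that $|g|$ and $|g_*|$ both exceed $x^{-\eta/10}$ on the segment from $i\tau$ to $2+i\tau$. On this segment,
\[
\frac{g'}g-\frac{g_*'}{g_*}=2u+\frac W{gg_*}=2u+o(1).
\]
Hence $\log|g/g_*|$ increases by $4u+o(1)$ along it. But $\bigl|\log|g/g_*|\bigr|\le(\eta/10+o(1))u$ at both ends, and $\eta<1$. This contradiction shows that $h_2$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Part (i) is classical. By \eqref{psi}, $D_x(s)$ converges to $\log L(E,s)$ for $\sigma>\Theta$, and $\log P_x(s)-D_x(s)\to0$ for $\sigma>1$.

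For (ii), the proof of Lemma \ref{basic} gives $\log P_x=D_x+U_x+O((1+x^{5/2-3\sigma})u)$. By \eqref{pnt} we have $U_x(s)\sim-x^{2-2s}/(4(1-s)u)$. The other terms are smaller by a power of $x$, by Lemma \ref{basic}(i) and the inequalities $\frac12<\sigma<2-\Theta$.

For (iii), let $Z(K,\eps)$ be the set of $s\in K$ at which the conclusion of Theorem \ref{growth} fails for a set of $x$ of infinite logarithmic measure. This is a Borel set. Suppose that it has positive dimension. By Frostman's lemma \cite[Theorem 8.8]{Mat}, it carries a probability measure $\nu$ with $\nu(B(s,R))\ll R^a$ for some $a\in(0,1]$. Take $A=5/a$ in Theorem \ref{growth}. For each large $x$, the conclusion fails on a set of $\nu$-measure $O(u^{-2})$. As $u^{-2}$ is integrable at infinity, Fubini's theorem gives $\nu(Z(K,\eps))=0$, a contradiction.

Let $Z$ be the union of the sets $Z(K,1/m)$, for $m\ge1$ and countably many $K$ that exhaust the strip. It has dimension zero. Given $s\notin Z$ in the strip, let $S_m$ be the set of $x$ for which the conclusion fails with $\eps=1/m$. Choose $X_m$ so that $S_m\cap[X_m,\infty)$ has logarithmic measure at most $2^{-m}$. The union of these sets is the required exceptional set.
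\end{proof}

\section{Applications}\label{sec4}

We first derive two asymptotic formulas from the Riemann Hypothesis, which is assumed until the proof of Theorem \ref{B}. Put
\[
f(u)=\sum_{\gamma\ne0}\frac{e^{i\gamma u}}{i\gamma},\qquad M(u)=\sum_{j\ge0}\Bigl|\sum_{2^j<|\gamma|\le2^{j+1}}\frac{e^{i\gamma u}}{\gamma}\Bigr|.
\]
The series $f$ converges because $G_x$ does. Gallagher's lemma \cite[Lemma 1]{Gal70} implies that, for finitely many real frequencies $\nu$, any real $U$ and any $H>0$,
\begin{equation}\label{gal}
\frac1H\int_U^{U+H}\Bigl|\sum_\nu c_\nu e^{i\nu v}\Bigr|^2dv\ll\sum_{k\in\mathbb Z}\Bigl(\sum_{k\le\nu H<k+1}|c_\nu|\Bigr)^2 .
\end{equation}
By \eqref{count} and \eqref{gal}, the $j$th term of $M$ has norm $O(2^{-j/2}(j+\log N_E))$ in $L^2[U,U+1]$. Hence, with an absolute constant,
\begin{equation}\label{M}
\int_U^{U+1}M(u)^2\,du\ll\log^2N_E .
\end{equation}
Since $\sum n^{-4/3}$ converges, the set
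\begin{equation}\label{S}
S=\{x\ge4:M(u)>u^{2/3}\}
\end{equation}
has finite logarithmic measure.

\begin{proposition}\label{centre}
As $x\to\infty$, uniformly for $0\le z\le1$,
\begin{equation}\label{scaling}
-\log P_x(1+z/u)=\log\bigl(C_Eu^r\Phi_r(z)\bigr)+e^{-z}\frac{f(u)}u+o(1).
\end{equation}
Moreover, $\Delta_E(x)=-\log P_x(1)-\log(C_Eu^r)$ satisfies, with an absolute constant,
\begin{equation}\label{Delta}
\Delta_E(x)=\frac{f(u)}u-U_x(1)-\frac{\log2}2+O\Bigl(\frac1{u^2}\sum_{\gamma\ne0}\frac1{\gamma^2}+x^{-1/6}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Apply Proposition \ref{hybrid} at $s=1+z/u$ with $0<z\le1$. By \eqref{J}, a zero with $\gamma\ne0$ contributes $-e^{-z}e^{i\gamma u}/(i\gamma u)+O((\gamma u)^{-2})$, with an absolute constant. The central zeros combine with the $L$-value to give
\[
\log L(E,1+z/u)+rJ(z)=\log\frac{L^{(r)}(E,1)}{r!}-r\log u-r\gamma_0+r\,\Ein(z)+O(z/u).
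\]
Letting $z\to0$ with $x$ fixed gives \eqref{Delta}. By Lemma \ref{basic}(iv),
\[
U_x(1+z/u)=-\tfrac12\log2+\tfrac12\bigl(\Ein(2z)-\Ein(z)\bigr)+o(1),
\]
and \eqref{scaling} follows.
\end{proof}

\begin{proposition}\label{line}
Let $T\ge1$, and let $Y$ be the power of $2$ in $[2T,4T)$. If $|t|\le T$ and $t$ is not an ordinate, then, with an absolute constant,
\[
\log\frac{P_x(1+it)}{L(E,1+it)}=\sum_{|\gamma|\le Y}J\bigl(i(t-\gamma)u\bigr)+U_x(1+it)+O\Bigl(\frac{M(u)+\log(N_ET)}u\Bigr).
\]
\end{proposition}

\begin{proof}
For $|\gamma|>Y$, \eqref{J} gives $J(i(t-\gamma)u)=-x^{-it}e^{i\gamma u}/(i\gamma u)+O(T/(u\gamma^2))$. Sum over $\gamma$, using $\sum_{|\gamma|>Y}\gamma^{-2}\ll T^{-1}\log(N_ET)$, and apply Proposition \ref{hybrid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Assume (a), and let $x\to\infty$ outside the set \eqref{S}. Then $|f(u)|\le M(u)+O(1)=o(u)$, so \eqref{scaling} gives the first part of (b). For $t\ne0$ we have $U_x(1+it)\to0$, by Lemma \ref{basic}(iv) and the Riemann--Lebesgue lemma. Proposition \ref{line} therefore gives $P_x(1+it)\to L(E,1+it)$ if $t$ is not an ordinate. At an ordinate $\gamma$ of multiplicity $m$, let $t\to\gamma$ in that proposition and use \eqref{J}. This gives $P_x(1+i\gamma)\ll u^{-m}$, which tends to $0=L(E,1+i\gamma)$. Thus (b) holds. The same proposition gives (d) on any closed segment free of zeros. Clearly (b) implies (c) and (e).

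Now suppose that $\theta=\Theta-1>0$. Theorem \ref{A}(iii) shows that (e) fails. Next, apply Theorem \ref{growth} with $K=[1,1+\theta/2]$, $\eps=\theta/4$ and discs of radius $u^{-A-4}$. For large $x$ these discs cannot cover $[1,1+u^{-A}]$. So $|\log P_x(s)|\ge x^{\theta/4}$ at some point of that interval, and (c) fails.

Finally, suppose that $\log|P_x(1+it)|\le B$ for $t\in I=[t_0-\delta,t_0+\delta]$ along a sequence of $x$. Let $w(t)=x^{-\theta(t-t_0)^2}$. We have $|b_n|\le2\sqrt n\log n$ and $\sqrt n\exp(-\log^2n/(4\theta u))\le x^{\theta/4}$ for all $n$. Hence
\[
\Bigl|\int_{\mathbb R}D_x(1+it)w(t)\,dt\Bigr|\ll\sum_{n\le x}\frac1{\sqrt n}\exp\Bigl(-\frac{\log^2n}{4\theta u}\Bigr)\ll u\,x^{\theta/4}.
\]
By Lemma \ref{basic}(i), the range $t\notin I$ contributes at most $x^{\theta-\theta\delta^2+o(1)}$ to this integral. Using Lemma \ref{basic}(ii), we find $\eta\in(0,\theta)$ such that
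\[
\int_I\bigl(B-\log|P_x(1+it)|\bigr)w(t)\,dt\ll x^{\theta-\eta}.
\]
The integrand is non-negative. By Theorem \ref{growth} with $A=5$, it is $\gg x^{\theta-\eta/2}$ on at least half of the interval $|t-t_0|\le1/u$. This is a contradiction, so (d) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
If the Riemann Hypothesis holds and $r=\rk(E)$, then Theorem \ref{B}(b) provides the sequence. Conversely, such a sequence satisfies (c), so the Riemann Hypothesis holds. Along this sequence, \eqref{scaling} at $z=0$ and at $z=1$ gives
\[
(\rk(E)-r)\log u=\frac{f(u)}u+O(1)=\frac{f(u)}{eu}+O(1).
\]
Hence $f(u)/u$ is bounded, and so $\rk(E)=r$.
\end{proof}

\section{Uniformity in the height and the conductor}\label{sec5}

In this section every elliptic curve $L$-function that occurs is assumed to satisfy the Riemann Hypothesis. For $\lambda\ge1$, put
\[
F(t,\lambda)=\sum_\gamma\Bigl(\frac{\sin\frac12\lambda(\gamma-t)}{\frac12\lambda(\gamma-t)}\Bigr)^2,\qquad
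\Pi(t,\lambda)=\frac1\lambda\sum_{p\le e^\lambda}\frac{b_p}{p^{1+it}}\Bigl(1-\frac{\log p}\lambda\Bigr).
\]
Weil's explicit formula (see \cite[\S5.5]{IK} or \cite[\S5]{RS}) gives, with an absolute constant,
\begin{equation}\label{weil}
F(t,\lambda)=\frac{\log\bigl(N_E(|t|+2)^2\bigr)}\lambda-2\,\Re\,\Pi(t,\lambda)+O(1).
\end{equation}
The higher prime powers have been estimated trivially. Note that the number of ordinates within $1/\lambda$ of $t$ is $O(F(t,\lambda))$.

\begin{theorem}\label{height}
Let $0<\eps\le\frac12$.
\begin{enumerate}[\upshape(i)]
\item There is an absolute $c>0$ such that, if $M(u)\le c\eps u$, then
\[
\delta_E(x,T,\eps)\ll\frac{\log(N_ET)}{\eps^2\log x}\quad\text{for all }T\ge1,
\]
with an absolute constant.
\item There is $T_0$ such that $\delta_E(x,T,\eps)\gg\log T/\log x$ whenever $T_0\le T\le x$.
\end{enumerate}
\end{theorem}

The condition in (i) holds for all large $x$ outside the set \eqref{S}, so this implies Theorem \ref{C}. By \eqref{M}, the $x\ge X$ that violate it form a set of logarithmic measure $O(\eps^{-2}\log^2N_E/\log X)$, uniformly in $E$.

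\begin{proof}
(i) We may assume that $\log(N_ET)\le c\eps u$, since otherwise the bound is trivial. If $c$ is small, the error term in Proposition \ref{line} is then at most $\eps/8$. By \eqref{J}, at each $t$ counted by $\delta_E$, one of the quantities
\[
\frac1u\Bigl|\sum_{|\gamma|\le Y}\frac{e^{i\gamma u}}{t-\gamma}\Bigr|,\qquad\frac1{u^2}\sum_{|\gamma|\le Y}\frac1{(t-\gamma)^2},\qquad|U_x(1+it)|
\]
exceeds $\eps/8$. The sums have $n\ll T\log(N_ET)$ terms.

For real $y_j$ and positive $c_j$, Boole's identity \cite{Loo} says that the set where $|\sum c_j/(t-y_j)|>v$ has measure $2\sum c_j/v$. Split the coefficients $e^{i\gamma u}$ into their real and imaginary parts and then by sign. It follows that the first quantity exceeds $\eps/8$ on a set of measure $O(n/(\eps u))$.

The $t$ within $1/u$ of one of the $n$ ordinates form a set of measure at most $2n/u$. On the complement, the second quantity has integral at most $2n/u$. So it too exceeds $\eps/8$ on a set of measure $O(n/(\eps u))$.

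Finally, apply \eqref{gal} with frequencies $-2\log p$, and use Chebyshev's bound. The integral of $|U_x(1+it)|^2$ over any unit interval is $\ll\sum_{k\ge u}k^{-2}\ll1/u$. Thus the third quantity exceeds $\eps/8$ on a set of measure $O(T/(\eps^2u))$. This proves (i).

(ii) Take $\lambda=\log T$. By \eqref{weil} and the mean value theorem for Dirichlet polynomials \cite[Theorem 9.1]{IK}, we have $\int_0^{2T}F(t,\lambda)^2dt\ll T$. So if $n_k$ counts the ordinates with $k\le\gamma\lambda<k+1$, then $\sum_{0\le k\le T\lambda}n_k^2\ll T\lambda$. Put
\[
\beta(\tau)=\sum_\gamma\frac1{1+u^2(\gamma-\tau)^2}.
\]
Since $u\ge\lambda$, the sum of $\beta(\tau)$ over the ordinates $\tau\in[T/3,2T/3]$ is
\[
\ll T\lambda+\sum_{0\le k,l\le T\lambda}\frac{n_kn_l}{1+(k-l)^2}\ll T\lambda .
\]
By \eqref{count}, there is therefore a constant $B\ge1$ such that $\gg T\lambda$ of these ordinates have $\beta(\tau)\le B$.

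Fix such a $\tau$. Write $t=\tau+y/u$ with $|y|\le1$, and put $y_\gamma=u(\gamma-\tau)$. At most $5B$ ordinates have $|y_\gamma|\le2$. Use the second formula in \eqref{J} for these and the first for the others. Proposition \ref{hybrid} becomes
\[
\log\Bigl|\frac{P_x(1+it)}{L(E,1+it)}\Bigr|=\sum_{|y_\gamma|\le2}\log\frac3{|y-y_\gamma|}+\Re(\xi e^{-iy})+O(B),\qquad \xi=\sum_{|y_\gamma|>2}\frac{ie^{iy_\gamma}}{y_\gamma}.
\]
The first sum has non-negative terms, one of which is $\log(3/|y|)$, and its integral over $|y|\le1$ is $O(B)$.

If $|\xi|$ exceeds a large multiple of $B$, the term $\Re(\xi e^{-iy})$ makes the right-hand side at least $1$ in modulus for half of all $y$. Otherwise, the term $\log(3/|y|)$ makes it at least $1$ for $|y|\le c'$, where $c'>0$ depends only on $B$. In both cases $|P_x/L-1|\ge1-1/e>\eps$ on a subset of $[\tau-1/u,\tau+1/u]$ of measure $\gg1/u$. No $t$ lies in more than $5B$ of these intervals. The total measure is thus $\gg T\lambda/u$, which proves (ii).
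\end{proof}

We now consider the twists $E_d$, whose conductors are $\asymp d^2$. Put $\ell=\log D$. Means and proportions refer to $d\in\mathcal F(D)$, and a subscript $d$ indicates an object attached to $E_d$. Let $\gamma_1=\gamma_1(d)$ be the least positive ordinate. Let $n_k(d)$ count the positive ordinates with $k\le\gamma\ell<k+1$, and put
\[
V_d=\sum_{k\ge0}\frac{n_k(d)^2}{(k+1)^2}.
\]

\begin{lemma}\label{low}
Let $\eta>0$. Under the hypotheses of Theorem \ref{D}, there are $K\ge1$ and $\delta>0$ such that the following hold for large $D$.
\begin{enumerate}[\upshape(i)]
\item A proportion at least $1-\eta$ of the $d$ have $V_d\le K$ and $\gamma_1\ell\le K$.
\item A proportion at least $\frac12-\eta$ of the $d$ have $\gamma_1\ell\ge\delta$ and $r_d=\rk(E_d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $p\nmid2N_E$, twisting multiplies $b_p$ by $(\frac dp)$. For distinct odd primes $p$ and $q$, periodicity gives $|\sum_{|d|\le D}(\frac d{pq})|\le pq$. Extend the sum to all $|d|\le D$ and expand the square. We find that $|\Pi_d(t,\lambda)|^2$ has mean $O(1)$ for $1\le\lambda\le\ell/4$. By \eqref{weil} with $\lambda=\ell/4$, the mean of $n_k(d)^2$ is $O(\log^2(k+2))$ and the mean of $r_d^2$ is $O(1)$. In particular, $V_d$ has bounded mean.

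Let $H$ be a large integer. By \eqref{weil}, we have $F_d(0,\ell/H)\ge H$ for all but a proportion $O(1/H)$ of the $d$, once $D$ is large. The central zeros contribute $r_d$ to this sum. The zeros with $|\gamma|\ell\ge H^3$ contribute at most $8H^2\sum_{k\ge H^3}n_k(d)/k^2$. Both contributions have mean $O(1)$. Hence $\gamma_1\ell<H^3$ for all but a proportion $O(1/H)$ of the $d$, and (i) follows.

(ii) We use the following result of Fiorilli, Parks and S\"odergren \cite[\S1]{FPS}, which builds on \cite{HB}. Let $w\ge0$ and $\phi$ be even Schwartz functions, with $w\ne0$ and with $\widehat\phi$ compactly supported in $(-1,1)$. Put $\mathcal L=\log(N_ED^2/(2\pi e)^2)$. Then the average of $\sum_\gamma\phi(\gamma\mathcal L/2\pi)$ over squarefree $d$ coprime to $N_E$, weighted by $w(d/D)$, tends to $\int\phi+\frac12\phi(0)$ as $D\to\infty$.

Take $w$ to be a close majorant of the indicator of $[-1,1]$. Take $\phi\ge0$ with $\phi(0)=1$ and $\int\phi$ close to $1$. Let $m_d$ be the number of ordinates with $|\gamma|\ell<\delta$. For small $\delta$ and large $D$, it follows that $m_d$ has mean at most $\frac32+\eta$.

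The parity of $m_d$ is given by the root number of $E_d$. That root number is the sign of $d$ times a function of $d$ modulo $16N_E$, so $m_d$ is odd for a proportion $\frac12+o(1)$ of the $d$. If $m_d\ge2$ for a proportion $\varpi$, then $\frac12+2\varpi\le\frac32+\eta+o(1)$. So $m_d\le1$ for a proportion at least $\frac12-\eta$. Non-central zeros come in pairs, so these $d$ have $\gamma_1\ell\ge\delta$ and $r_d\le1$. For them $r_d=\rk(E_d)$, by Gross--Zagier \cite{GZ} and Kolyvagin \cite{Kol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $d$ satisfy $V_d\le K$ and $\gamma_1\ell\le K$. Then
\[
\sum_{k\ge0}\Bigl(\sum_{\substack{\gamma>0\\k\le\gamma\ell<k+1}}\frac1\gamma\Bigr)^2\le V_d\,(\gamma_1^{-2}+4\ell^2)\le\frac{5K^3}{\gamma_1^2}.
\]
By \eqref{gal} with $H=\ell$, the series $f_d$ converges locally in $L^2$. Moreover, there is an integer $K_1$, depending only on $K$, such that
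\begin{equation}\label{ms}
\sum_{\gamma\ne0}\frac1{\gamma^2}\le\frac{K_1}{\gamma_1^2},\qquad\frac1U\int_U^{2U}f_d(u)^2\,du\le\frac{K_1}{\gamma_1^2}\quad(U\ge\ell).
\end{equation}
If $x\ge D^3$ and $D$ is large, no prime $p>\sqrt x$ divides $2dN_E$. So $U_x(1)$ is the same for $E_d$ as for $E$, and it equals $-\frac12\log2+o(1)$. By \eqref{Delta}, as $D\to\infty$,
\begin{equation}\label{twist}
\Delta_{E_d}(x)=\frac{f_d(u)}u+O\Bigl(\frac{K_1}{(\gamma_1u)^2}\Bigr)+o(1)
\end{equation}
uniformly in these $d$ and in $x\ge D^3$.

(i) Apply Lemma \ref{low} with $\eta=\eps/2$. A proportion at least $\frac12-\eps$ of the $d$ satisfy both of its conclusions. Let $A\ge\max(3,1/\delta)$ and $U\ge A\ell$. For these $d$, \eqref{ms} and \eqref{twist} show that the mean of $\Delta_{E_d}(e^u)^2$ over $[U,2U]$ is $O(K_1^2/(\delta A)^2)+o(1)$. This is at most $\eps^3$ when $A$ and $D$ are large. Since $r_d=\rk(E_d)$, Chebyshev's inequality shows that $E_d$ is $\eps$-regular beyond $D^A$.

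(ii) We may assume that $A\ge3$. Take $K$ from Lemma \ref{low}(i). We shall find $\eps\in(0,1)$, depending only on $A$ and $K$, such that for large $D$ no $E_d$ with $V_d\le K$ and $\gamma_1\ell\le K$ is $\eps$-regular beyond $D^A$. If $r_d\neq\rk(E_d)$, this follows from Theorem \ref{B}(b). So it is enough to bound $|\Delta_{E_d}|$ from below.

Write $\gamma'=\gamma/\gamma_1$. By \eqref{ms}, at most $4K_1$ ordinates have $1\le\gamma'\le2$. Let $R$ be large in terms of $A$ and $K$. By the pigeonhole principle, there is $U'=R^{2j}$ with $1\le j\le4K_1+1$ such that none of them has $R^{-1}<(\gamma'-1)U'\le R$. Put $U=U'/\gamma_1$, so that $U\ge R^2\ell/K\ge A\ell$.

Fix a smooth $w\ge0$, supported in $[1,2]$, with integral $1$. Its transform $\widehat w(y)=\int w(v)e^{iyv}dv$ is both $1+O(|y|)$ and $O(1/|y|)$. If $\gamma'\ne0$ lies outside $[1,2]$, then $|\gamma'-1|\ge|\gamma'|/2$. Hence
\[
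\frac{i\gamma_1}U\int f_d(u)e^{-i\gamma_1u}\,w\Bigl(\frac uU\Bigr)du=\sum_{\gamma\ne0}\frac{\widehat w((\gamma'-1)U')}{\gamma'}=m+O\Bigl(\frac{K_1}R\Bigr),
\]
where $m\ge1$ counts the ordinates with $0\le(\gamma'-1)U'\le1/R$. The mean of $|f_d|$ over $[U,2U]$ is therefore at least $2c/\gamma_1$, for an absolute $c>0$. By \eqref{ms} and the Cauchy--Schwarz inequality, $|f_d|\ge c/\gamma_1$ on a proportion at least $c^2/K_1$ of $[U,2U]$. On that set, \eqref{twist} gives
\[
|\Delta_{E_d}(e^u)|\ge\frac c{2U'}-O\Bigl(\frac{K_1}{U'^2}\Bigr)-o(1)\ge\frac c{4R^{8K_1+2}}
\]
for large $D$. Any $\eps$ smaller than both this bound and $c^2/K_1$ has the required property.
\end{proof}

\end{document}
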